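\documentclass[aps,prl,twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Subwavelength position sensing without calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a sensor based on nonlinear feedback and wave chaos can locate a subwavelength object without being calibrated at known positions. In the random-wave model of a planar cavity, the frequency shifts of three tones, collected while an unknown small object explores a region of an unknown cavity, determine its positions in absolute units up to one rigid motion. Two tones do not. With seven tones, an explicit reconstruction has an error within a squared logarithm of the best possible for a perfectly calibrated sensor. In three dimensions, four tones suffice for a scalar response, and for a general polynomial response they fix the positions up to a M\"obius map.
\end{abstract}

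\pacs{05.45.Mt, 02.30.Zz, 84.30.Ng}
\maketitle

A wave trapped in a reverberant cavity meets an enclosed object many times and so becomes sensitive to displacements far below its wavelength $\lambda$. Cohen, Cavalcante, and Gauthier used this effect to sense two coordinates with a resolution of $\sim\lambda/300$ from two tones of a single self-oscillating signal \cite{Cohen2011}. Later techniques use laser feedback \cite{Cohen2013}, programmable walls with trained decoders \cite{Hougne2018,Hougne2021}, and wavefronts that maximize the Fisher information \cite{Bouchet2021,Shaibe2026}. All of them learn the response of the system at known values of the quantity to be sensed. In Ref.~\cite{Cohen2011}, translation stages carry the object over a grid, and each new object requires a new scan.

In this Letter, we prove that one additional tone makes this calibration unnecessary. As the object moves in $d=2$ or $3$ dimensions, the shifts of $d+1$ tones trace out a hypersurface. We show that the wave equation leaves only one way to assign distances on this hypersurface. No knowledge of the cavity's shape, its mode patterns, the object's strength, or the object's motion is needed. The results are theoretical, and they concern the standard models specified below.

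Our work builds on other uses of unlabeled measurements. Frequency shifts collected at unknown positions can calibrate a mass sensor, although the positions are not recovered \cite{Sader2024}. Channel charting arranges radio fingerprints so that neighbors remain neighbors \cite{Studer2018}. Distances can be estimated if the object is assumed to diffuse \cite{Singer2008}, or statistically from field correlations averaged over many channels \cite{Zhang2018}. The closest mathematical result is that of Bal and Uhlmann, who recover the coefficients of an elliptic equation by linear algebra from $d(d+3)/2$ solutions given at known points \cite{Bal2013}. Our explicit reconstruction adapts their idea. Reaching the minimum of $d+1$ tones requires a different argument.

The system is a cavity with $N$ isolated modes of frequencies $\omega_j$, which are read once with the cavity empty and give the wave numbers $k_j$. In a flat cavity, the electric field of each mode is a real scalar $\psi_j$. To first order, a small dielectric object at $x$ lowers the frequencies by the fractions \cite{Maier1952}
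\begin{equation}
s_j(x)=c_j\psi_j(x)^2,\qquad (\Delta+k_j^2)\psi_j=0,
\label{eq:shift}
\end{equation}
where the constants $c_j\ne0$ and the functions $\psi_j$ are unknown. Equation~(\ref{eq:shift}) also holds in 3-D for a thin needle of fixed orientation. We call $s=(s_1,\dots,s_N)$ a \emph{reading}, and we call the unordered set $s(U)$ of readings from a region $U$ its \emph{cloud}.

All $N$ tones can be sustained by a single nonlinear element. An ordinary cubic saturation is unsuitable, because each tone suppresses the others twice as strongly as itself \cite{Lamb1964}. Instead, let an antenna with voltage $V=\sum_j\mathrm{Re}(V_je^{-i\omega_jt})$ be driven, with negligible delay, by the current
\begin{equation}
I=GV+H\bigl(V^3-3\,\overline{V^2}\,V\bigr),\qquad G,H>0.
\label{eq:nle}
\end{equation}
The bracket is the familiar Wick-ordered cube. The bar denotes an average that removes the beats but follows the amplitudes, so that $\overline{V^2}=\sum_l|V_l|^2/2$. We assume that the modes lie within an octave, and that the products $\omega_a+\omega_b-\omega_c$ with $c\ne a,b$ miss every $\omega_j$ by much more than the gains, losses, and shifts. The component of $V^3$ at $\omega_j$ is then $(\frac34|V_j|^2+\frac32\sum_{l\ne j}|V_l|^2)V_j$. The cross terms cancel in Eq.~(\ref{eq:nle}), leaving $I_j=(G-\frac34H|V_j|^2)V_j$.

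We write $V_j=t_ja_j$, where $|a_j|^2$ is the stored energy and $t_j$ is the real antenna coupling. In the slowly-varying-amplitude approximation, the current adds $t_jI_j/4$ to $\dot a_j$, and
\begin{equation}
da_j=(\gamma_j-h_j|a_j|^2+i\omega_js_j)\,a_j\,dt+\sqrt{\kappa_j\Theta}\,dB_j .
\label{eq:amp}
\end{equation}
Here $\kappa_j=\omega_j/Q_j$ is the loss rate, $\gamma_j=Gt_j^2/4-\kappa_j/2$, $h_j=3Ht_j^4/16$, $\Theta$ is the noise temperature in energy units, and the $B_j$ are independent complex Wiener processes with $\langle|dB_j|^2\rangle=dt$. Without noise, each energy obeys its own logistic equation. If all $\gamma_j>0$, every state with nonzero amplitudes therefore approaches an $N$-tone oscillation at the frequencies $\omega_j(1-s_j)$.

With noise, we estimate $s_j$ by $(\kappa_j/\omega_jW)\int\mathrm{Im}(a_j^*da_j)$, stopping when the dissipated energy $\kappa_j\int|a_j|^2dt$ reaches $W$, as in sequential maximum-likelihood estimation \cite{Liptser}. The error is a continuous martingale stopped at a fixed quadratic variation. It is thus exactly Gaussian, with standard deviation
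\begin{equation}
\sigma_j=Q_j^{-1}\sqrt{\Theta/2W}.
\label{eq:sigma}
\end{equation}

We next characterize the wave-chaotic fields. Following Berry \cite{Berry1977}, we model them by independent, centered, real Gaussian waves $u_i$ on $\mathbb R^d$ with covariances $\int_{|p|=k_i}e^{ip\cdot(x-y)}\rho_i(p)\,dS$. Each $\rho_i$ is smooth, even, and positive almost everywhere. These waves are real analytic, and in Eq.~(\ref{eq:shift}) we take $\psi_j=u_j$. The Helmholtz equation expresses every derivative of $u_i$ in terms of the derivatives $\partial^\beta u_i$ with $\beta_d\le1$, which we call \emph{free}. The property of wave chaos that we need is the following.

\emph{Almost surely, no nonzero real polynomial in the free derivatives vanishes identically on an open set.}

To see this, note that a combination $\sum f_\beta\partial^\beta u_i(x)$ of free derivatives has variance $\int|\sum f_\beta(ip)^\beta|^2\rho_i\,dS$. A polynomial of degree at most one in $p_d$ that vanishes on the sphere is zero, so any finite set of free derivatives at one point has a nonsingular covariance. Correlations decay with distance, so the same holds jointly at $L$ sufficiently distant points. Now evaluate $L$ distinct monomials at these points. The resulting $L\times L$ determinant is a nonzero polynomial in variables that have a joint density, and it is almost surely nonzero. The monomials are thus linearly independent on $\mathbb R^d$, and by analyticity on every open set. There are only countably many finite sets of monomials, which proves the claim.

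We also use Bulinskaya's lemma \cite{Azais}: a smooth Gaussian map from a manifold of dimension less than $N$ into $\mathbb R^N$, with nonsingular covariance at each point, almost surely has no zero.

To ask whether a cloud determines positions, we compare the truth with every other explanation of the same data. A \emph{rival} is any map $s'$ of the form (\ref{eq:shift}), with the same $k_j$, on a connected open set $U'$. Its constants and Helmholtz solutions are arbitrary. It \emph{explains} the cloud if $s'(U')\supset s(U)$.

We first show two ways in which a rival can succeed with the wrong geometry. Suppose that $N=d$, as in Ref.~\cite{Cohen2011}, and that $s$ has rank $d$ at $x_0$. For any invertible matrix $A$, choose sinusoidal plane waves $\psi'_j$ with values $\psi_j(x_0)$ and gradients $A\nabla\psi_j(x_0)$ at $x_0$. By the inverse function theorem, this rival explains the cloud of a neighborhood of $x_0$ while distorting displacements by an arbitrary linear map. Hence $d$ tones do not suffice.

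In a regular cavity, even many tones can fail. For modes $\psi_j=\sin(p_jx_1)\sin(px_2)$ of a rectangle, an object four times as strong gives the same readings at $(x_1,x_2')$, where $2\sin(px_2')=\sin(px_2)$. Our main result is that wave chaos excludes every such ambiguity.

\emph{Theorem 1. Let $N=d+1$. Almost surely, for every nonempty open set $U$ and every rival that explains $s(U)$, there is a rigid motion $R$, possibly including a reflection, such that $s'(Rx)=s(x)$ whenever $Rx\in U'$. For almost every such $x$, the rival assigns the reading $s(x)$ to no point other than $Rx$.}

The region $U$ may be arbitrarily small compared with $\lambda$. The motion $R$ is only a choice of coordinate axes, which no unlabeled data can fix.

Most of the proof does not use the form of Eq.~(\ref{eq:shift}). We call a response \emph{polynomial} if each $s_j$ is a real polynomial in finitely many Helmholtz solutions and their derivatives. One example is a small 3-D object of any shape and fixed orientation, for which $s_j\propto E_j\cdot\alpha E_j$, with $\alpha\neq0$ its polarizability tensor and $E_j$ the curl of a vector of three random waves. Another is a weak scatterer between two antennas in a cavity with overlapping modes. There, to first order, a tone moves in proportion to $\mathrm{Im}(C_ju^{T}_ju^{R}_j)$, where $u^T_j$ and $u^R_j$ are the complex fields radiated by the antennas.

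\emph{Theorem 2. Almost surely, the following holds. Let $s_1,\dots,s_{d+1}$ be algebraically independent polynomials in the free derivatives, with $s$ of rank $d$ somewhere. Let $s'$ be any polynomial response, with any wave numbers, that explains $s(U)$. Then $s'\circ\varphi=s$ for an analytic diffeomorphism $\varphi$ on some ball in $U$, and every such $\varphi$ is conformal.}

The hypotheses hold for Eq.~(\ref{eq:shift}) and for both examples, because each tone depends on its own waves and its gradient at a point can take any value. They still hold after the electronics adds unknown offsets or mixes the tones by an unknown invertible matrix. In 3-D, Liouville's theorem makes $\varphi$ a M\"obius map, so the entire calibration reduces to four numbers beyond the choice of axes.

We begin the proof by constructing $\varphi$. Shrink $U$ so that $\pi s$ is a diffeomorphism, where $\pi$ selects $d$ of the tones. By Sard's theorem, almost every point of $\pi s(U)$ is a regular value of $\pi s'$. Cover the regular points of $\pi s'$ by countably many balls on which it is invertible. For one of these balls, the analytic map $\varphi=(\pi s')^{-1}\pi s$ satisfies $s'\circ\varphi=s$ on a set of positive measure, and hence on a ball $B$.

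For any such $\varphi$, let $\partial'_a=\sum_bJ_{ab}\partial_b$ denote differentiation with respect to the rival's coordinate $\varphi^a$, and put $\Delta'=\sum_a(\partial'_a)^2$. The rival's waves, composed with $\varphi$, are functions $v_i$ on $B$ with $(\Delta'+k_i'^{\,2})v_i=0$. The leading symbols of $\Delta$ and $\Delta'$ are $q=|\xi|^2$ and $q'=|J\xi|^2$. We must show that they are proportional. The idea is that a variation of the cloud along its normal can be written in terms of either set of waves, so it must carry the characteristics of both equations.

We make this precise with K\"ahler differentials, as used in differential algebra \cite{Johnson1969}. Let $F$ be the field of quotients of real-analytic functions on $B$. Let $\Omega$ be the $F$-vector space generated by symbols $\delta f$, $f\in F$, subject only to $\mathbb R$-linearity and the Leibniz rule. Elements of $F$ that are algebraically independent over $\mathbb R$ have $F$-linearly independent differentials \cite{Eisenbud}. Differential operators with coefficients in $F$ act on $\Omega$ through $\partial_a(f\,\delta g)=(\partial_af)\delta g+f\,\delta\partial_ag$.

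The variation at fixed rival coordinates is the derivation
\begin{equation}
\delta'f=\delta f-\sum_c(\partial'_cf)\,\delta\varphi^c .
\label{eq:deltaprime}
\end{equation}
It commutes with $\partial'_a$. Indeed, $\partial'_a\delta f-\delta\partial'_af=-\sum_b(\partial_bf)\,\delta J_{ab}$ is linear in the gradient of $f$, and it equals $\partial'_a\delta\varphi^c$ for $f=\varphi^c$. It therefore equals $\sum_c(\partial'_cf)\,\partial'_a\delta\varphi^c$ in general. Substituting this into Eq.~(\ref{eq:deltaprime}) gives $\partial'_a\delta'f=\delta'\partial'_af$. In particular, $(\Delta'+k_i'^{\,2})\delta'v_i=0$.

Let $\mathcal M_r$ consist of the sums $\sum_iX_i\,\delta u_i$ with operators $X_i$ of order at most $r$, and let $\mathcal M$ be their union. Define $\mathcal M'_r$ and $\mathcal M'$ in the same way from the $\delta'v_i$. Because both responses are polynomial, $\delta s_j\in\mathcal M$ and $\delta's_j\in\mathcal M'$. The extra tone provides a nonzero normal vector $\nu\in F^{d+1}$, with $\sum_j\nu_j\nabla s_j=0$. Equation~(\ref{eq:deltaprime}) then gives
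\begin{equation}
\chi\equiv\sum_j\nu_j\,\delta s_j=\sum_j\nu_j\,\delta's_j\;\in\;\mathcal M\cap\mathcal M'.
\label{eq:chi}
\end{equation}
By the property of random waves proved above, the $s_j$ are algebraically independent in $F$, so $\chi\ne0$.

We now count the order of $(\Delta')^n\chi$ in two ways. The differentials of the free derivatives of order at most $r$ form a basis of $\mathcal M_r$. The space of leading terms, $\bigoplus_r\mathcal M_r/\mathcal M_{r-1}$, is thus a direct sum of copies of $F[\xi]/(q)$, on which an operator acts by its symbol. This ring has no zero divisors, since $q$ is irreducible over $F$ (for $d=2$, because $-1$ is not a square in $F$). If $q'$ is not a multiple of $q$, each application of $\Delta'$ therefore raises the order by exactly two, and
\begin{equation}
(\Delta')^n\chi\notin\mathcal M_{2n-1}\qquad(n\ge1).
\label{eq:fast}
\end{equation}
On the other hand, $\Delta'X\,\delta'v_i=([\Delta',X]-k_i'^{\,2}X)\,\delta'v_i$, and the commutator exceeds the order of $X$ by at most one. For some $r_0$, it follows that
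\begin{equation}
(\Delta')^n\chi\in\mathcal M'_{r_0+n}\qquad(n\ge1).
\label{eq:slow}
\end{equation}

A standard comparison from the theory of $D$-modules \cite{Hotta} shows that these counts are incompatible. The leading terms of $\mathcal M\cap\mathcal M'$, taken in $\mathcal M'$, form a submodule of a finitely generated $F[\xi]$-module. By Hilbert's basis theorem, they are generated by the leading terms of finitely many elements $\chi_l\in\mathcal M\cap\mathcal M'$. Subtracting leading terms repeatedly, we can write any element of $\mathcal M\cap\mathcal M'_r$ as $\sum_lX_l\chi_l$ with operators of order at most $r$. All the $\chi_l$ lie in some $\mathcal M_{r_1}$, so $\mathcal M\cap\mathcal M'_r\subset\mathcal M_{r+r_1}$. Equation~(\ref{eq:slow}) now places $(\Delta')^n\chi$ in $\mathcal M_{r_0+r_1+n}$, which contradicts Eq.~(\ref{eq:fast}) for large $n$. Thus $q'=\mu q$ for some $\mu\in F$, which proves Theorem 2.

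For Theorem 1, shrink $B$ so that no $\psi_j$ vanishes. The identity $c'_jv_j^2=c_j\psi_j^2$ makes $v_j$ a constant multiple of $\psi_j$, so $\psi_j$ solves both Helmholtz equations. Writing $\Delta'=\mu\Delta+w\cdot\nabla$, we obtain
\begin{equation}
(1-\mu)\,k_j^2\psi_j+w\cdot\nabla\psi_j=0,\quad j=1,\dots,d+1.
\end{equation}
The determinant with rows $(k_j^2\psi_j,\nabla\psi_j)$ is a nonzero polynomial in the free derivatives, so $\mu=1$. The Jacobian of $\varphi$ is then orthogonal throughout $B$, and $\varphi$ is a rigid motion $R$. Analytic continuation gives $s'=s\circ R^{-1}$ on all of $U'$. Finally, for fixed $x$ and any choice of signs, the $d+1$ quantities $\psi_j(y)\pm\psi_j(x)$ are independent with positive variances when $y\ne x$. By Bulinskaya's lemma, almost surely no other point has the reading $s(x)$. Fubini's theorem completes the proof.

To go beyond uniqueness, we return to Eq.~(\ref{eq:shift}) and recover the positions from finitely many noisy readings, using a few more tones. Take $d$ of the shifts themselves as local coordinates $z$ on the cloud. In these coordinates, the Laplacian is $g^{ab}\partial_a\partial_b+b^a\partial_a$, where repeated indices $a,b$ are summed and $g^{ab}$ is the inverse of the unknown physical metric. Equation~(\ref{eq:shift}) implies $2s_j\Delta s_j-|\nabla s_j|^2=-4k_j^2s_j^2$, or
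\begin{multline}
g^{ab}\,(2s_j\,\partial_a\partial_bs_j-\partial_as_j\,\partial_bs_j)+b^a\,(2s_j\,\partial_as_j)\\
=-4k_j^2s_j^2 .
\label{eq:metric}
\end{multline}
The constants $c_j$ have dropped out. At each point, these are $N$ linear equations for the $d(d+3)/2$ unknowns $g^{ab}$ and $b^a$, with coefficients given by the shape of the cloud. The known wave numbers supply the unit of length.

\emph{Theorem 3. Let $U$ be bounded and open, and let $U_0\subset U$ be compact and connected. Suppose that $s$ is one-to-one on $\overline U$ and that Eq.~(\ref{eq:metric}) has full column rank there. For random waves this holds almost surely if $N\ge d(d+5)/2$, which is $7$ in 2-D and $12$ in 3-D. Then there are constants $c,C>0$ with the following property for all small $\epsilon$. Given unlabeled readings with errors at most $\epsilon$, taken at points $x_i\in U$ that come within $c/\ln^2\epsilon$ of every point of $U$, the procedure below returns positions with}
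\begin{equation}
|\hat x_i-Rx_i|\le C\,\epsilon\ln^2\epsilon
\label{eq:error}
\end{equation}
\emph{for one rigid motion $R$ and all $x_i\in U_0$.}

We check the hypotheses first. The rank does not depend on the coordinates, so we use Cartesian ones. The left side of Eq.~(\ref{eq:metric}) equals $4c_j^2\psi_j^3\,X\psi_j$, where $X=g^{ab}\partial_a\partial_b+b^a\partial_a$. The rank drops at $x$ only if there is a normalized operator $X$ of this form such that, for each $j$, either $\psi_j(x)=0$ or $X\psi_j(x)=0$. A nonzero $X$ without a constant term has a symbol that cannot vanish on a whole sphere $|p|=k_j$, so all of these variables have positive variances. Each alternative thus imposes $N$ independent Gaussian equations on the $d+d(d+3)/2-1<N$ parameters $(x,X)$, and Bulinskaya's lemma excludes it. The case of first-order $X$ shows that full rank makes $s$ an immersion. The same lemma, applied to $\psi_j(x)\pm\psi_j(y)$ with $N>2d$, shows that $s$ is one-to-one.

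Near each point of $s(U_0)$, there is therefore a box in $\mathbb R^N$ within a neighborhood of which the cloud is the graph of an analytic function $f$ over a cube $K$ of coordinates $z$. Let $K_1$ be the concentric cube of half the side. Let $K_2$ be a smaller concentric cube, chosen so that straight physical segments between its points stay in $K_1$. The interiors of finitely many patches over such cubes $K_2$ cover $s(U_0)$. We take this cover as an input to the procedure. It does not depend on $\epsilon$ and carries no position labels.

In each box, we fit the readings with a polynomial $\hat f$ of degree $n=\lceil C_1\ln(1/\epsilon)\rceil$ that minimizes the largest residual. Since $f$ is analytic, for large enough $C_1$ some polynomial $f_n$ of this degree approximates $f$ and its first two derivatives within $\epsilon$. Hence $\hat f-f_n=O(\epsilon)$ at the measured coordinates. Markov's inequality bounds the gradient of a polynomial on $K$ by $O(n^2)$ times its maximum \cite{DeVore}. For small $c$, the gaps between readings are a small multiple of $n^{-2}$, so $\hat f-f_n=O(\epsilon)$ on all of $K$. Bernstein's interior inequality, which costs a factor $O(n)$ per derivative \cite{DeVore}, then bounds the first two derivatives of $\hat f-f$ on $K_1$ by $O(\epsilon n^2)$.

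Next, we insert $\hat f$ into Eq.~(\ref{eq:metric}) and solve by least squares. The smallest singular value is bounded below on $K_1$, so the resulting metric has error $O(\epsilon n^2)$, and all path lengths have this relative error. The shortest path in $K_1$ between two readings in $K_2$ therefore gives their physical distance within $O(\epsilon n^2)$. Trilateration from $d+1$ readings that span a simplex of fixed size and shape turns the distances into Cartesian coordinates with the same order of error. For small $\epsilon$, each overlap between patches also contains such a simplex, which we use to align the patches by rigid motions. The number of patches is fixed and $U_0$ is connected, so Eq.~(\ref{eq:error}) follows.

For comparison, a perfectly calibrated sensor has a worst-case error of at least a constant times $\epsilon$, because positions that close together give readings within $\epsilon$ of one another. Giving up calibration thus costs at most a factor of order $\ln^2\epsilon$, and $O(\ln^{2d}\epsilon)$ well-spread readings are enough. Among $P$ readings of the oscillator, all errors are below $\epsilon=\max_j\sigma_j\sqrt{2\ln(2NP/\eta)}$ with probability at least $1-\eta$. By Eq.~(\ref{eq:sigma}), the position error falls as $1/(Q\sqrt W)$ up to logarithms, in agreement with the gain from higher $Q$ anticipated in Ref.~\cite{Cohen2011}. Departures from Eq.~(\ref{eq:shift}), such as those due to the object's finite size, add to $\epsilon$ and set a floor on the guaranteed accuracy.

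Several questions remain open. We have not evaluated the constant in Eq.~(\ref{eq:error}), which depends on the cavity and the region, so we claim no numerical improvement on the measured $\lambda/300$. In the plane, our error bound uses seven tones, whereas uniqueness needs only three. For a general polynomial response, we do not know whether knowledge of the wave numbers removes the remaining conformal freedom. Strong scatterers, whose response is not polynomial in the unperturbed waves, lie outside our analysis.

To our knowledge, this is the first proof that a fixed number of frequencies in one scalar signal determines an object's position in an unknown wave-chaotic cavity without reference positions. For a \emph{known} analytic response, $d+1$ random measurements identify a given point \cite{Alberti2026}. In a chaotic cavity, the same number suffices when the mode patterns are unknown as well.

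\end{document}
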